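\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Vv}{{\mathcal V}}

\title[Sharp asymptotics for common roots]{Sharp asymptotics for common roots of random Bernoulli polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the asymptotic probability that $d+1$ random Bernoulli polynomials of degree $n$ in $d$ variables have a common root, uniformly in $d$, whenever $n+1$ is composite. Roots that are not torsion points contribute at most $\exp(-cnd(\log\log n/\log n)^3)$. Removing the logarithms is equivalent to Lehmer's conjecture.
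\end{abstract}
\maketitle

\section{Introduction}
By a \emph{random polynomial} of degree $n$ in $d$ variables we mean
\[
P(x)=\sum_{j\in\ZZ_+^d,\ |j|\le n}\epsilon_jx^j,
\]
where $|j|=\sum j_i$, $x^j=\prod x_i^{j_i}$, and the $\epsilon_j$ are independent uniform signs. Let $p(n,d)$ be the probability that independent copies $P_1,\dots,P_{d+1}$ of $P$ have a common root in $\CC^d$. Kozma and Zeitouni \cite{KZ} proved that $p(n,d)\le c(d)/n$. Our aim is to find the true size of $p(n,d)$, with either parameter or both allowed to grow. Put
\[
\theta(m)=2^{-m}\binom{m}{\lfloor m/2\rfloor}\sim\sqrt{\frac{2}{\pi m}}.
\]

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that $p(n,d)\le (C/n)^{(d+1)/2}$ for all $n,d\ge1$. More precisely:
\begin{enumerate}
\item[(a)] If $n\ge3$ is odd then, as $n+d\to\infty$,
\[
p(n,d)=(1+o(1))\,2d\,\theta(n+1)^{d+1}.
\]
\item[(b)] If $n$ is even then $p(n,d)\le(C/n)^{d+1}$. For fixed $d$ and even $n\to\infty$,
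\[
n^{d+1}p(n,d)=2d(d-1)\Big(\frac{2}{\sqrt\pi}\Big)^{d+1}\mathbf 1_{4\mid n+2}
+2d\Big(\frac{2\sqrt3}{\pi}\Big)^{d+1}\mathbf 1_{3\mid n+1}+o(1).
\]
\end{enumerate}
\end{thm}

The main term in (a) comes from the points $\pm1$ on the coordinate axes. For even $n$ parity excludes these points, and it may exclude those responsible for (b) as well. The next theorem identifies what takes their place.

Write $\rho(x)=\prob(P(x)=0)$, and note that $\rho(0)=0$. Call $x\in\CC^d\setminus\{0\}$ a \emph{torsion point of order $q$} if its non-zero coordinates generate a multiplicative group of finite order $q$. Let
\[
\tau(n,d)=\sum_x\rho(x)^{d+1},\qquad \omega_n=\Big(\frac{\log\log n}{\log n}\Big)^3,
\]
where $x$ runs over representatives of the Galois orbits of torsion points of order at most $n$.

\begin{thm}\label{thm:formula}
For all $n\ge n_0$ and $d\ge1$, with absolute constants,
\begin{equation}\label{eq:formula}
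p(n,d)=\Big(1+O\Big(\frac1{\log n}\Big)\Big)\tau(n,d)+O\big(e^{-c\,\omega_nnd}\big).
\end{equation}
The last term can be omitted if $n+1$ is composite, or if some prime $q\le d+1$ does not divide $n$. In particular it can be omitted whenever $d\ge C\log n$.
\end{thm}

The main work is to bound the probability $p^*(n,d)$ of a common root that is not a torsion point. Recall that the Mahler measure of $a\prod(z-z_i)$ is $|a|\prod\max(1,|z_i|)$, and that $M(\alpha)$ denotes the Mahler measure of the minimal polynomial of $\alpha$ over $\ZZ$. Lehmer's conjecture asserts that $M(\alpha)$ is bounded away from $1$ over all non-zero algebraic $\alpha$ that are not roots of unity.

\begin{thm}\label{thm:nontorsion}
For all $n\ge n_0$ and $d\ge1$,
\[
2^{-(n+1)(d+1)}\le p^*(n,d)\le e^{-c\,\omega_nnd}.
\]
Lehmer's conjecture implies $p^*(n,d)\le e^{-cnd}$ in the same range. Conversely, if $p^*(n,d)$ decays exponentially in $n$ for one fixed $d\ge3$, then Lehmer's conjecture is true.
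\end{thm}

Our last result covers bounded degrees of either parity.

\begin{thm}\label{thm:fixed}
Fix $n\ge2$, and let $\lambda_n$ be the supremum of $\rho(x)$ over all $d$ and $x\in\CC^d$. There are a non-zero polynomial $f_n$ and $c(n)>0$ such that
\[
p(n,d)=\big(f_n(d)+O_n(e^{-c(n)d})\big)\lambda_n^{d+1}.
\]
For odd $n$ we have $\lambda_n=\theta(n+1)$ and $f_n(d)=2d$. Also $\lambda_2=5/16$ and $f_2(d)=2d(d-1)$.
\end{thm}

One range is left without an asymptotic formula: large $n$ such that $n+1$ is prime and every prime up to $d+1$ divides $n$. There \eqref{eq:formula} still holds, but its last term can dominate; see the remark in section \ref{sec:torsion}. The degree $n=1$ belongs to the singularity problem for random sign matrices, for which see Tikhomirov \cite{T} and Hu, Song and Wu \cite{HSW}.

For $d=1$, Kozma and Zeitouni already obtained the asymptotics $4/(\pi n)$ in (a), and the bound $O(n^{-3/2})$ for the other parity.\footnote{The parities appear interchanged in the arXiv version of \cite{KZ}. There are $n+1$ coefficients, so $\pm1$ can be a root only for odd $n$.} For $d\ge2$ we know of no improvement of their bound, which is discussed in \cite{NV} and applied in \cite{BC}. The same model was studied by Browning and Sawin \cite{BS}, who count zeros with coordinates $0,\pm1$ by moments, and by Ono and Swaminathan \cite{OS}, who bound the probability that the hypersurface is singular. In one variable, the dominance of roots of unity is familiar from work on double roots \cite{PSZ,FS} and on irreducibility \cite{Kon,BV2,Kog}. The use of Dobrowolski's theorem there goes back to Konyagin \cite{Kon}. The link between the entropy of $\sum\epsilon_j\alpha^j$, the Mahler measure and Lehmer's conjecture is due to Breuillard and Varj\'u \cite{BV1}.

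Section \ref{sec:one} bounds the probability of vanishing at a single number in terms of its Mahler measure. Section \ref{sec:break} sorts the possible roots by their support and by the size of $\rho$, and adapts to non-linear equations the swapping method of Kahn, Koml\'os and Szemer\'edi \cite{KKS}. Section \ref{sec:swap} applies that method twice, proving Theorems \ref{thm:fixed} and \ref{thm:nontorsion}. Section \ref{sec:torsion} deals with torsion points and proves Theorems \ref{thm:formula} and \ref{thm:main}.

{\it Convention}. The letters $C$ and $c$ stand for positive absolute constants whose values may differ between occurrences, while $c_0$ and $c_1$ keep their values. The threshold $n_0$ is a sufficiently large absolute constant. Euler's function is $\varphi$, and we use freely that $\varphi(q)\ge cq/\log\log q$ for large $q$.

\section{The one-dimensional estimate}\label{sec:one}
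We start with two classical facts.
\begin{itemize}
\item[(E)] (Erd\H os \cite{E}.) If $\xi_1,\dots,\xi_m\in\CC^*$ and $z\in\CC$, then
$\prob(\sum\epsilon_j\xi_j=z)\le\theta(m)\le m^{-1/2}$. For even $m$, the first inequality is strict unless $\xi_j=\pm\xi_1$ for all $j$.
\item[(O)] (Odlyzko's observation.) If the $g_j$ are independent with atoms at most $a$, and the vectors $\xi_j$ span a space of dimension at least $r$, then $\prob(\sum g_j\xi_j=0)\le a^r$.
\end{itemize}
The strictness in (E) is the equality case of Sperner's theorem, applied after a generic real projection. For (O), condition on all coefficients except those of $r$ linearly independent vectors.

It will be useful to replace signs by discrete Gaussians. For a lattice $L$ of rank $r$ in a Euclidean space, put
\[
\Theta_L(s)=\sum_{v\in L}e^{-\pi\|v\|^2/s^2},\qquad\Theta=\Theta_\ZZ.
\]
Poisson summation gives, for $0<t\le s$ and $w\in\RR$,
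\begin{equation}\label{eq:poisson}
\Theta_L(s)\le(s/t)^r\Theta_L(t),\qquad
\Theta(s)=s\,\Theta(1/s)\ge s,\qquad
\sum_{b\in\ZZ}e^{-\pi(b+w)^2/s^2}\le\Theta(s).
\end{equation}
A \emph{Gaussian of width $s$} takes each value $b\in\ZZ$ with probability $e^{-\pi b^2/s^2}/\Theta(s)$. For $\xi\in\CC^m$ and independent Gaussians $g_j$ of width $s$, let
\[
G_s(\xi)=\prob\Big(\sum g_j\xi_j=0\Big)=\frac{\Theta_{L(\xi)}(s)}{\Theta(s)^m},
\qquad L(\xi)=\Big\{b\in\ZZ^m:\sum b_j\xi_j=0\Big\}.
\]
Multiplying $\xi$ by a non-zero scalar does not change $G_s(\xi)$.

The characteristic function of such a Gaussian is
\[
\psi_s(u)=\mathbf E\,e^{2\pi ig_1u}=\frac1{\Theta(1/s)}\sum_{b\in\ZZ}e^{-\pi s^2(u+b)^2}\ge e^{-\pi s^2u^2},
\]
where the inequality comes from pairing $b$ with $-b$. Since $|\cos\pi u|\le e^{-\pi u^2}$ for $|u|\le1/2$, periodicity yields
\begin{equation}\label{eq:cos}
|\cos\pi u|^{s^2}\le\psi_s(u)\le1.
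\end{equation}
Take a finitely generated subgroup of $\CC$ containing the $\xi_j$, and let $\chi$ be a Haar distributed homomorphism from it to $\RR/\ZZ$. Fourier inversion for $\sum\frac12(1+\epsilon_j)\xi_j$ and for $\sum g_j\xi_j$ gives
\begin{equation}\label{eq:fourier}
\prob\Big(\sum\epsilon_j\xi_j=0\Big)\le\mathbf E\prod_j|\cos\pi\chi(\xi_j)|,
\qquad G_s(\xi)=\mathbf E\prod_j\psi_s(\chi(\xi_j)).
\end{equation}
Consequently, if $\xi'$ is obtained by deleting entries of $\xi$, then
\begin{equation}\label{eq:compare}
\prob\Big(\sum\epsilon_j\xi_j=0\Big)\le G_1(\xi)\le G_1(\xi').
\end{equation}

For $n\ge n_0$, let $U$ be the set of roots of unity of algebraic degree less than $n^2$. Their orders are at most $n^3$, so $|U|\le n^6$. Let $\mu=\mu(n)$ be the infimum of $\min(1,\log M(\alpha))$ over non-zero $\alpha\notin U$ of degree less than $n^2$. Dobrowolski's theorem \cite{D} states that $\log M(\alpha)\ge c(\log\log D/\log D)^3$ if $\alpha\ne0$ is not a root of unity and has degree at most $D$, where $D\ge3$. Hence
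\begin{equation}\label{eq:dob}
\mu\ge c\,\omega_n.
\end{equation}
Under Lehmer's conjecture, $\mu\ge c$.

\begin{lem}\label{lem:mahler}
There is $c_0>0$ such that for all $\alpha\in\CC^*\setminus U$ and $1\le m\le n^2$,
\[
G_1(1,\alpha,\dots,\alpha^{m-1})\le e^{-c_0\mu m}.
\]
\end{lem}
\begin{proof}
Let $L=L(1,\dots,\alpha^{m-1})$. We claim that $\Theta_L(1)\le\Theta(e^{-\mu})^m$. This suffices, because the derivative of $\log\Theta$ is bounded below by a positive constant on $[1/e,1]$.

The claim is trivial if $L=\{0\}$. Otherwise $\alpha$ has a primitive minimal polynomial $f\in\ZZ[z]$ of degree $D<m$. Identify polynomials with their coefficient vectors. By Gauss's lemma, $v_j=z^jf$, $0\le j<m-D$, is a basis of $L$. Each Gram--Schmidt vector $v_j^*$ is the product of $f$ and a monic real polynomial. The Mahler measure is multiplicative, is at least $1$ for monic polynomials, and is at most the Euclidean norm (Landau's inequality). Therefore $\|v_j^*\|\ge M(\alpha)\ge e^\mu$.

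Now $\|\sum b_jv_j\|^2=\sum(b_j+w_j)^2\|v_j^*\|^2$, where $w_j$ depends only on the $b_i$ with $i>j$. Summing over $b_0,b_1,\dots$ in this order, and using the last part of \eqref{eq:poisson} each time, we get $\Theta_L(1)\le\Theta(e^{-\mu})^{m-D}$.
\end{proof}

\section{Breakup by support and by probability}\label{sec:break}
The \emph{support} of a point is the set of indices of its non-zero coordinates. For $X\subset\CC^k$, let $\Pi(X)$ be the probability that $k+1$ independent random polynomials of degree $n$ in $k$ variables have a common root in $X$.

\begin{lem}\label{lem:support}
Let $\varepsilon\le1$, and let $X_k\subset(\CC^*)^k$ satisfy $\Pi(X_k)\le\varepsilon^k$ for $1\le k\le d$. The probability that $P_1,\dots,P_{d+1}$ have a common root whose vector of non-zero coordinates lies in some $X_k$ is at most $2^d\varepsilon^{(d+1)/4}$.
\end{lem}
\begin{proof}
Fix a support of size $k$ and set the other variables to zero. This leaves $d+1$ independent random polynomials in $k$ variables, from which we form $\lfloor\frac{d+1}{k+1}\rfloor$ disjoint groups of size $k+1$. Each group must have a common root in $X_k$, and $k\lfloor\frac{d+1}{k+1}\rfloor\ge(d+1)/4$. Sum over the supports.
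\end{proof}

In the rest of this section polynomials have $k$ variables. We use B\'ezout's inequality in the following form \cite{H}. If a polynomial of degree at most $n$ does not vanish identically on an irreducible variety $V\subset\CC^k$, then the components of its zero set in $V$ have dimension $\dim V-1$ and total degree at most $n\deg V$. Imposing the equations one at a time, as in \cite{KZ}, in Poonen's sieve \cite{P} and in \cite{OS}, disposes of the points where $\rho$ is very small.

\begin{lem}\label{lem:chain}
Let $V\subset\CC^k$ be irreducible of dimension $m$, let $\ell\ge m$ and let $\eta>0$. Then
\[
\prob\big(\exists x\in V:\rho(x)\le\eta,\ P_1(x)=\dots=P_\ell(x)=0\big)
\le\binom\ell m n^m\eta^{\ell-m}\deg V.
\]
\end{lem}
\begin{proof}
This is clear if $\ell=m$ or $m=0$. Otherwise we induct on $\ell$. We may assume that $V$ has a point with $\rho(x)\le\eta$, so $P_1$ vanishes identically on $V$ with probability at most $\eta$. If it does, apply the induction hypothesis to $V$ and $P_2,\dots,P_\ell$. If it does not, apply it to each component of $V\cap\{P_1=0\}$. The total is at most
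\[
\eta\binom{\ell-1}{m}n^m\eta^{\ell-1-m}\deg V+\binom{\ell-1}{m-1}n^{m-1}\eta^{\ell-m}\,n\deg V,
\]
which is the stated bound.
\end{proof}

For $V=\CC^k$ and $\ell=k+1$ this gains only one factor of $\eta$, against a loss of $n^k$. To gain a factor from half of the equations, we locate the root with auxiliary polynomials that are more likely to vanish there. For linear equations this is the idea of \cite{KKS}.

\begin{lem}\label{lem:swap}
Let $X\subset\CC^k$, $\sigma>0$ and $0<\delta\le1$. Let $R$ be a polynomial of degree at most $n$ drawn from any discrete distribution, and put $\beta(x)=\prob(R(x)=0)$. Assume that
\begin{enumerate}
\item[(i)] $\prob(R|_V\equiv0)\le\sigma$ for every irreducible $V$ with $\dim V>k/2$;
\item[(ii)] $\rho(x)\le\delta\beta(x)$ for every $x\in X$ with $\rho(x)>2\sigma$.
\end{enumerate}
Then $\Pi(X)\le8(4n)^k(\sigma+\delta^{k/2})$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:chain}, the points with $\rho(x)\le2\sigma$ contribute at most $2(k+1)n^k\sigma$. For $\eta=1,\frac12,\frac14,\dots$ let
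\[
X_\eta=\{x\in X:\max(2\sigma,\eta/2)<\rho(x)\le\eta\}.
\]
Put $J=\lceil k/2\rceil$ and take copies $R_1,\dots,R_J$ of $R$, independent of each other and of the $P_i$. Let $\Vv_0=\{\CC^k\}$. Let $\Vv_j$ consist of the components of $V\cap\{R_j=0\}$, for all $V\in\Vv_{j-1}$ on which $R_j$ does not vanish identically. The members of $\Vv_j$ have dimension $k-j$ and total degree at most $n^j$.

Fix $x\in X_\eta$ and $j\le J$. Condition on $R_1,\dots,R_{j-1}$, and suppose that $x\in V$ for some $V\in\Vv_{j-1}$. As $\dim V>k/2$, the point $x$ lies in a member of $\Vv_j$ with probability at least
\[
\beta(x)-\sigma\ge\beta(x)/2\ge\eta/(4\delta).
\]
So $x$ lies in a member of $\Vv_J$ with probability at least $(\eta/4\delta)^J$.

Let $E$ be the event that $P_1,\dots,P_{k+1}$ have a common root in $X_\eta$ that lies in a member of $\Vv_J$. Conditioning on the $P_i$ gives a lower bound for its probability. Conditioning on the $R_j$ and using Lemma \ref{lem:chain} gives an upper bound:
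\[
\Pi(X_\eta)\Big(\frac\eta{4\delta}\Big)^J\le\prob(E)\le 2^{k+1}n^{k-J}\eta^{J+1}\cdot n^J.
\]
Thus $\Pi(X_\eta)\le4(4n)^k\delta^{k/2}\eta$, and the values of $\eta$ sum to $2$.
\end{proof}

\section{Large supports and non-torsion roots}\label{sec:swap}
In the first application of Lemma \ref{lem:swap}, the auxiliary polynomial has degree one. The gain comes from the many rescaled copies of $(1,x_1,\dots,x_k)$ among the monomials. We average over these copies, a variant of the usual H\"older step (compare \cite{HPX,OS}).

\begin{lem}\label{lem:large}
Let $n\ge2$, $k\ge1$ and $S=\frac1n\binom{n+k-1}{k}$. Then $\Pi((\CC^*)^k)\le(CnS^{-1/8})^k$.
\end{lem}
\begin{proof}
We may assume $S\ge16$. Since $S$ is non-decreasing in $n$, we also have $S\ge(k+1)/2$. Put $s=S^{1/2}$ and $t=S^{1/4}$.

Let $x\in(\CC^*)^k$ and $\xi=(x_0,x_1,\dots,x_k)$ with $x_0=1$. The monomials of $P$ are the $\xi^j$ with $j\in\ZZ_+^{k+1}$ and $|j|=n$. There are $nS$ exponents $u\in\ZZ_+^{k+1}$ with $|u|=n-1$. Each $j$ is the sum of such a $u$ and a unit vector in at most $n$ ways. By the inequality of arithmetic and geometric means,
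\[
\prod_j|\cos\pi\chi(\xi^j)|
\le\prod_u\prod_{i=0}^k|\cos\pi\chi(\xi^ux_i)|^{1/n}
\le\frac1{nS}\sum_u\prod_{i=0}^k|\cos\pi\chi(\xi^ux_i)|^{S}.
\]
As $\xi^u\ne0$, \eqref{eq:cos} and \eqref{eq:fourier} give $\rho(x)\le G_s(\xi)$. The lattice $L(\xi)$ has rank at most $k$, so by \eqref{eq:poisson},
\[
G_s(\xi)\le\frac{(s/t)^k\,\Theta_{L(\xi)}(t)}{s^{k+1}}
=\frac ts\,\Theta(1/t)^{k+1}G_t(\xi)\le2S^{-1/4}G_t(\xi).
\]
In the last step we used $\Theta(1/t)^{k+1}\le(1+3e^{-\pi t^2})^{2t^4}\le2$.

Take $R=g_0+\sum_{i=1}^k g_ix_i$, with independent Gaussians of width $t$. We have shown that condition (ii) of Lemma \ref{lem:swap} holds with $\delta=2S^{-1/4}$. If $\dim V>k/2$, then more than $k/2$ coordinates are linearly independent as functions on $V$. The atoms of $g_i$ are at most $1/t$, so (O) gives (i) with $\sigma=t^{-k/2}=S^{-k/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
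Write $\lambda=\lambda_n>0$. By Lemmas \ref{lem:large} and \ref{lem:support}, there is $K=K(n)$ such that roots with support larger than $K$ contribute at most $(\lambda/2)^{d+1}$. By (E), we may also assume that $\rho\le\lambda/2$ at such points.

For each $k$ there are only finitely many distinct events $\{P(x)=0\}$ with $x\in(\CC^*)^k$, since $P$ takes finitely many values. Let $a_k$ of them have probability $\lambda$. Then some $a_k$ with $k\le K$ is positive.

Non-empty events coming from different supports are distinct. Indeed, if $x_i\ne0=y_i$, then flipping the coefficient of the $i$th variable changes $P(x)$ and preserves $P(y)$. So in $d$ variables the supports of size at most $K$ give $O_n(d^K)$ events, of which exactly $f_n(d)=\sum_{k\le K}a_k\binom dk$ have probability $\lambda$.

Each remaining event, and each intersection of two distinct events, has probability less than $\lambda$. All these probabilities are multiples of $2^{-\binom{n+2K}{n}}$, so they are at most some $\lambda'<\lambda$ depending only on $n$. The Bonferroni inequalities now give
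\[
p(n,d)=f_n(d)\lambda^{d+1}+O_n\big(d^{2K}(\lambda')^{d+1}+(\lambda/2)^{d+1}\big).
\]

For odd $n$, (E) shows that $\rho$ is maximal exactly when $k=1$ and $x=\pm1$, because $\theta(m)<\theta(n+1)$ for $m>n+1$. For $n=2$ and $k=1$, the value of $\rho$ is at most $3/8$ and is a multiple of $1/4$, by the symmetry $P\mapsto-P$. Hence (E) shows that $\lambda_2=\theta(6)=5/16$, attained exactly when $k=2$ and $x=(\pm1,\pm1)$. In both cases the maximizers give distinct events, since the sign vectors orthogonal to a sign vector of even length span its orthogonal complement.
\end{proof}

The second application uses a correlation inequality of Regev and Stephens-Davidowitz \cite{RS}:

\medskip
\noindent{\em If $L'$ and $L''$ are sublattices of a lattice $L$, of any ranks, then}
\begin{equation}\label{eq:RS}
\Theta_{L'}(1)\,\Theta_{L''}(1)\le\Theta_L(1)\,\Theta_{L'\cap L''}(1).
\end{equation}

\begin{lem}\label{lem:free}
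For $n\ge n_0$ and $k\ge1$ we have $\Pi((\CC^*)^k\setminus U^k)\le e^{-c\mu nk}$.
\end{lem}
\begin{proof}
By \eqref{eq:dob}, factors of size $(Cn)^k$ are harmless. If $k>n$ then $S\ge2^{n-1}/n$, and Lemma \ref{lem:large} suffices. If $k=1$ then $\rho\le e^{-c_0\mu n}$ on $\CC^*\setminus U$ by \eqref{eq:compare} and Lemma \ref{lem:mahler}, and Lemma \ref{lem:chain} suffices. So let $2\le k\le n$. At the cost of a factor $k$, we consider only $X=\{x\in(\CC^*)^k:x_1\notin U\}$.

Put $h=\lfloor n/2\rfloor$. Let $R$ be the polynomial in $x_2,\dots,x_k$ that has an independent Gaussian coefficient of width $1$ at each monomial of degree at most $h$. Set
\[
\sigma=e^{-c_1\mu nk},\qquad\delta=e^{-c_0\mu h/2},\qquad
c_1=\min\big(c_0/2,\tfrac19\log\Theta(1)\big).
\]
It is enough to check the two conditions of Lemma \ref{lem:swap}.

If $\dim V>k/2$, then at least $\lfloor k/2\rfloor$ of $x_2,\dots,x_k$ are algebraically independent on $V$. Their powers with exponents $1,\dots,h$ give $h\lfloor k/2\rfloor\ge nk/9$ linearly independent functions. So (i) follows from (O).

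For (ii), fix $x\in X$ with $\rho(x)>2\sigma$. Let $\xi$ be the vector of values at $x$ of the monomials of $R$, and put
\[
F(m)=G_1(\xi,\,x_1\xi,\,\dots,\,x_1^{m-1}\xi).
\]
For $m=h+1$ the entries are values of distinct monomials of $P$. Also, one entry of $\xi$ is $1$. Hence \eqref{eq:compare} and Lemma \ref{lem:mahler} give
\[
\rho(x)\le F(h+1)\le F(1)=\beta(x),\qquad F(n^2)\le e^{-c_0\mu n^2}.
\]
Since $k\le n$, we have $F(1)>\sigma\ge e^{-c_0\mu n^2/2}$, and so $F(n^2)/F(1)\le e^{-c_0\mu n^2/2}$.

Next we show that $F$ is log-convex. For $m\ge2$, let $L=L(\xi,\dots,x_1^m\xi)$, whose elements consist of $m+1$ blocks. Let $L'$ be the sublattice where the first block vanishes, and $L''$ the one where the last block vanishes. As $x_1\ne0$, both are isometric to the lattice defining $F(m)$, and $L'\cap L''$ is isometric to the lattice defining $F(m-1)$. The normalizing factors cancel, and \eqref{eq:RS} becomes $F(m)^2\le F(m+1)F(m-1)$. Therefore
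\[
\frac{\rho(x)}{\beta(x)}\le\frac{F(h+1)}{F(1)}
\le\Big(\frac{F(n^2)}{F(1)}\Big)^{h/(n^2-1)}\le\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nontorsion}]
Lemmas \ref{lem:free} and \ref{lem:support} give
\begin{equation}\label{eq:outside}
\prob\big(P_1,\dots,P_{d+1}\text{ have a common root outside }(U\cup\{0\})^d\big)\le e^{-c\mu nd}.
\end{equation}
This proves both the unconditional and the conditional upper bound. For the lower bound, require every $P_i$ to restrict to $z^n-z^{n-1}-\dots-1$ on the first axis. This polynomial has a root in the interval $(1,2)$.

For the converse, suppose that $d\ge3$, $a>0$ and $p^*(n,d)\le e^{-an}$ for all large $n$. Let $\alpha\ne0$ be algebraic of degree $D$ and not a root of unity. We may assume that it is an algebraic integer, since otherwise $M(\alpha)\ge2$.

Take $n$ odd and $x=(1,\alpha,\alpha,0,\dots,0)$. Among the monomials in the first three variables, $(j+1)(n-j+1)$ have total degree $j$ in $x_2,x_3$. This number is even. Hence $P(x)=Y-Y'$, where $Y$ and $Y'$ are independent and identically distributed in $\ZZ[\alpha]$. Every embedding $\iota$ of $\QQ(\alpha)$ into $\CC$ satisfies
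\[
|\iota(Y)|\le(n+1)^3\max(1,|\iota(\alpha)|)^n.
\]
Counting points of the lattice $\ZZ[\alpha]$ in Minkowski space, we see that $Y$ takes $O_\alpha(n^{3D}M(\alpha)^n)$ values. By Cauchy--Schwarz, $\rho(x)=\prob(Y=Y')$ is at least the reciprocal of the number of values. Since $\rho(x)^{d+1}\le e^{-an}$, letting $n\to\infty$ gives $\log M(\alpha)\ge a/(d+1)$.
\end{proof}

\section{Torsion analysis and proof of Theorem \ref{thm:main}}\label{sec:torsion}
There are at most $(Q+1)^{d+1}$ torsion points of order at most $Q$ in $\CC^d$. We need an estimate for one such point and an estimate for two.

\begin{lem}\label{lem:single}
If $x$ is a torsion point of order $q$ with support of size $k$, then
\[
\rho(x)\le2^{-\min(\varphi(q),\,n+1)}\qquad\text{and}\qquad
\rho(x)\le(Cq/n)^{\min(k\varphi(q),\,3)/2}.
\]
\end{lem}
\begin{proof}
Discard the zero coordinates. The $\QQ$-span of $\{x^j:|j|\le r\}$ grows strictly with $r$ until it equals $\QQ[x]$, which has dimension $\varphi(q)$. So (O) gives the first bound.

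For the second we may assume $y=\lfloor n/q\rfloor\ge6$. The sets $\{x^j:|j|\le r\}$ also grow strictly until they stabilize, so each $q$th root of unity equals $x^v$ for some $v\in\ZZ_+^k$ with $|v|<q$. It then equals $x^{v+qw}$ for all $w\in\ZZ_+^k$ with $|w|\le y-1$. Thus it is the value of at least
\[
m=\binom{y-1+k}{k}\ge(y/6)^{\min(k,3)}
\]
monomials of $P$. Choose $\varphi(q)$ of these roots that are linearly independent over $\QQ$, and condition on the coefficients of monomials with other values. The equation $P(x)=0$ now prescribes $\varphi(q)$ independent sums, each of at least $m$ signs. Hence $\rho(x)\le m^{-\varphi(q)/2}$.
\end{proof}

\begin{lem}\label{lem:pair}
Two torsion points of orders at most $n/2$ that are not Galois conjugate can be labelled $x,y$ so that
\[
\prob(P(x)=P(y)=0)\le Cn^{-\min(k,2)/2}\rho(x)+e^{-cn},
\]
where $k$ is the size of the support of $y$.
\end{lem}
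\begin{proof}
If the supports differ, label the points so that $x_i=0\ne y_i$ for some $i$. There are $\binom{n-1+k}{k}\ge\frac12n^{\min(k,2)}$ monomials that contain the $i$th variable and do not vanish at $y$. Their coefficients do not affect $P(x)$. Condition on all other coefficients and use (E).

If the supports agree, discard the zero coordinates and label the points so that the order $q$ of $x$ is at most that of $y$. The group $K_x=\{v\in\ZZ^k:x^v=1\}$ has index $q$. If $K_x\subset K_y$, then the two groups are equal by comparing indices. In that case $x$ and $y$ differ by an automorphism of the group of $q$th roots of unity, and so are conjugate. Hence $K_x\not\subset K_y$.

As $K_x$ contains $q\ZZ^k$, it is generated by its elements in $\ZZ_+^k$. Any such element with $|v|>q$ is a sum of two smaller ones, by the pigeonhole principle applied to the partial products of $x^v$. So there is $v\in\ZZ_+^k$ with $|v|\le q$ and $x^v=1\ne y^v$.

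The pairs of exponents $\{j,j+v\}$ with $|j|\le n/2$ form disjoint paths. We can therefore choose
\[
m\ge\frac12\binom{\lfloor n/2\rfloor+k}{k}\ge cn^{\min(k,2)}
\]
disjoint pairs among them. Condition on the sums $\epsilon_j+\epsilon_{j+v}$ of the chosen pairs and on all other coefficients. This determines $P(x)$. By Hoeffding's inequality, at least $m/4$ of the sums vanish, except with probability at most $e^{-m/8}$. Each pair with vanishing sum contributes $\epsilon_jy^j(1-y^v)$ to $P(y)$, and these $\epsilon_j$ are still independent uniform signs. Now (E) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $Q=n/\log n$. By \eqref{eq:outside} and \eqref{eq:dob}, we need only consider roots in $(U\cup\{0\})^d$. This set has at most $(n^6+1)^d$ points and contains all those that appear in $\tau$. By Lemma \ref{lem:single}, a point of order greater than $Q$ has
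\[
\rho(x)\le\exp\big(-cn/(\log n\log\log n)\big).
\]
So these points contribute at most $e^{-c\omega_nnd}$, both to $p$ and to $\tau$.

For the Galois orbits of order at most $Q$ we use the Bonferroni inequalities. At most $dQ$ of these orbits have support of size one. By Lemma \ref{lem:pair}, the sum of $\prob(P(x)=P(y)=0)^{d+1}$ over pairs of distinct orbits is at most
\[
\tau(n,d)\Big[dQ\Big(\frac C{\sqrt n}\Big)^{d+1}+\Big(\frac{C(Q+1)}n\Big)^{d+1}\Big]
+\big(2(Q+1)^2e^{-cn}\big)^{d+1}.
\]
The bracket is at most $C/\log n$, uniformly in $d$. This proves \eqref{eq:formula}.

It remains to bound $\tau$ from below. Let $q$ be prime, and let $\zeta$ be a primitive $q$th root of unity. Suppose that $x$ has order $q$ and that each power of $\zeta$ is the value at $x$ of the same number $m$ of monomials. Then $P(x)=0$ whenever the $q$ corresponding sums of signs are equal, so
\[
\rho(x)\ge\theta(m)^q\ge(m+1)^{-q}.
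\]

If $n+1$ is composite, let $q\le\sqrt{n+1}$ be a prime factor and take $x=(\zeta,0,\dots,0)$, with $m=(n+1)/q$.

If some prime up to $d+1$ does not divide $n$, let $q$ be the least one. Chebyshev's estimate shows that the least prime not dividing $n$ is always at most $C\log n$. Take $x=(\zeta,\zeta^2,\dots,\zeta^{q-1},0,\dots,0)$. The non-zero monomial values are $\prod_{i=0}^{q-1}\zeta^{ij_i}$ with $j_0+\dots+j_{q-1}=n$. A cyclic shift of the $j_i$ multiplies the value by the primitive root $\zeta^n$. So all values occur equally often, with $m\le(n+1)^{q-1}$.

In both cases $\tau(n,d)\ge\exp(-Cd\sqrt n\log n)$, and the last term of \eqref{eq:formula} is $O(\tau(n,d)/\log n)$.
\end{proof}

\begin{rem*}
Some condition is needed for omitting that term. Let $d=1$ and let $n+1$ be an odd prime. Modulo $2$ we have $P=(z^{n+1}-1)/(z-1)$, and all roots of this polynomial in $\overline{\mathbb F}_2$ have order $n+1$. So $P$ cannot vanish at a root of unity of order at most $n$, and $\tau(n,1)=0$. On the other hand $p(n,1)\ge\prob(P_1=\pm P_2)=2^{-n}$.
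\end{rem*}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge n_0$. We sort the terms of $\tau$ by the order $q$ and the support size $k$, and apply Lemma \ref{lem:single}. If $q>\log^2n$ then $\rho\le n^{-3}$, and there are at most $(n+1)^{d+1}$ such terms. If $q\le\log^2n$ and $k\varphi(q)\ge3$ then $\rho\le Cn^{-3/2}\log^3n$, and there are at most $(1+\log^2n)^{d+1}$ such terms. Theorem \ref{thm:formula} therefore gives
\begin{equation}\label{eq:final}
p(n,d)=\Big(1+O\Big(\frac1{\log n}\Big)\Big)\sum_{k\varphi(q)\le2}\rho(x)^{d+1}
+O\Big(\Big(\frac{C\log^5n}{n^{3/2}}\Big)^{d+1}\Big).
\end{equation}
The $2d$ orbits with $k\varphi(q)=1$ have $\rho=\theta(n+1)$ for odd $n$ and $\rho=0$ for even $n$. The $O(d^2)$ orbits with $k\varphi(q)=2$ have $\rho\le C/n$. This proves both uniform upper bounds for $n\ge n_0$, and they are trivial for $n<n_0$ once $C$ is large. It also proves (a) as $n\to\infty$, uniformly in $d$. For bounded $n$ and $d\to\infty$, (a) follows from Theorem \ref{thm:fixed}.

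Finally, for even $n$ the orbits with $k\varphi(q)=2$ are as follows.
\begin{itemize}
\item $k=2$ and $q\le2$. There are $2d(d-1)$ of these. If $\binom{n+2}2$ is even, that is if $4\mid n+2$, then $\rho=\theta\big(\binom{n+2}2\big)\sim2/(\sqrt\pi\,n)$. Otherwise $\rho=0$.
\item $k=1$ and $q=4$. The real and imaginary parts of $P(x)$ are sums of signs, with $n+1$ terms in total. They cannot both vanish, so $\rho=0$.
\item $k=1$ and $q\in\{3,6\}$. There are $2d$ of these, and they have the same $\rho$ by the symmetry $x\mapsto-x$. For $q=3$, the three sums of coefficients over the residue classes modulo $3$ must be equal. Their lengths differ by at most one, so parity forces $n+1=3m$ for an integer $m$. In that case Stirling's formula gives
\[
\rho=8^{-m}\sum_{j=0}^m\binom mj^3\sim\frac2{\sqrt3\,\pi m}\sim\frac{2\sqrt3}{\pi n}.
\]
\end{itemize}
Substituting into \eqref{eq:final} completes the proof of (b).
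\end{proof}

\end{document}
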